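# A short proof of the cell decomposition of the affine Weyl groups of rank 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a computer-free proof of Guilhot's description of the Kazhdan–Lusztig cells of the affine Weyl groups $\tilde B_2$ and $\tilde G_2$. A single induction treats all weight functions. We also deduce Bonnafé's semicontinuity conjecture for these groups.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with a positive weight function $L$. The Kazhdan–Lusztig basis of its Hecke algebra partitions $W$ into left, right and two-sided cells [KL, L3]. With unequal parameters the structure constants are not positive, and the partition is known in few cases.

Guilhot [G2] determined it for $\tilde B_2$ and $\tilde G_2$. His answer is uniform: the cells are connected components of the level sets of a function $\mathbf a'$ read off from the finite parabolic subgroups. His proof examines the regions of the parameter space separately, by generalized induction and GAP computations [G3]. The later work on these groups by Xie [X1] and by Guilhot and Parkinson [GP1, GP2] takes the partition as input. Gao and Xie [GX] treat the hyperbolic groups of rank 3, and refer to [GP1, GP2] for the two affine groups.

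We prove Guilhot's theorem by decreasing induction on $\mathbf a'$. At each step the leading coefficients in a quotient of the Hecke algebra form a ring with a positive definite invariant form. Positive definiteness reduces the problem to one product, that of a minimal element with its own inverse. We estimate this product at one vertex of the alcove tiling (Proposition 4.4). The parameter space is never divided into regions, no cell is listed, and no Kazhdan–Lusztig polynomial is computed outside the dihedral subgroups.

Several ingredients come from earlier work. The ring of leading coefficients is Lusztig's [L2]. Decreasing induction through quotient algebras is the method of Xie [X2], who bounds general triple products $T_xT_uT_y$. Lemma 2.1 is a form of the star operations of [KL, L1]. Lemmas 4.1–4.3 belong to the theory of the lowest two-sided cell [Sh, Br, G1], and we reprove them. Hu and Xue [HX] also study a minimal element at which a degree is attained. They work in the whole Hecke algebra, using positivity of leading coefficients, which is not available in our quotients.

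## 2. Generalities

### 2.1. Hecke algebras and cells

Put $\mathcal A=\mathbb Z[v,v^{-1}]$, $v_s=v^{L(s)}$ and $\xi_s=v_s-v_s^{-1}$. The Hecke algebra $\mathcal H$ has standard basis $(T_w)$, with $T_s^2=1+\xi_sT_s$. Let $\deg h$ be the largest exponent of $v$ in the coefficients of $h$, and write $h\equiv h'$ if $\deg(h-h')<0$.

The Kazhdan–Lusztig element $C_w$ is the bar-invariant element with $C_w\equiv T_w$. The change of basis is unitriangular for the Bruhat order, and degrees are the same in both bases. Write $C_xC_y=\sum_z h_{x,y,z}C_z$. If $sw<w$, then $C_sC_w=(v_s+v_s^{-1})C_w$.

Let $*$ be the anti-involution $T_w\mapsto T_{w^{-1}}$. For the bilinear form $(T_x,T_y)=\delta_{x,y}$, multiplication by $h$ on either side is adjoint to multiplication by $h^*$ on that side.

The preorder $\le_{\mathcal R}$ is generated by setting $z\le_{\mathcal R}w$ when $C_z$ occurs in an element of $C_w\mathcal H$. The preorders $\le_{\mathcal L}$ and $\le_{\mathcal{LR}}$ are defined similarly, and their equivalence classes are the cells.

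### 2.2. Factors and connected sets

We write $x\cdot y$ for a reduced product, that is, one in which lengths add. If $w=x\cdot u\cdot y$, then $x$ is a *prefix* and $u$ is a *factor* of $w$. A prefix $x$ of $w$ satisfies $w\le_{\mathcal R}x$.

For $I\subset S$, let $X_I$ be the set of shortest representatives of $W/W_I$, and write $x=p\cdot x_I$ with $p\in X_I$ and $x_I\in W_I$. For $I=\{s,t\}$, let $m_I$ be the order of $st$ and $w_I$ the longest element of $W_I$.

The right-connected components of a subset of $W$ are those of the graph on it with edges $\{w,ws\}$, $s\in S$. Left-connected components use the edges $\{w,sw\}$, and connected components use both kinds.

### 2.3. The dihedral groups

Let $I=\{s,t\}$ with $m=m_I<\infty$ and $L(s)\ge L(t)$. If $m\ge4$ and $L(s)>L(t)$, put $d_I=w_It=sts\cdots s$. Lusztig's function on $W_I$ is $\mathbf a_I(z)=\max_{x,y\in W_I}\deg h_{x,y,z}$. We use three known facts.

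**(D1)** [L3, §13.11] We have $\mathbf a_I(u)=L(u)$ for $u\in\{e,s,t,w_I\}$ and $\mathbf a_I(d_I)=\frac m2L(s)-(\frac m2-1)L(t)$. For every other $u$ we have $\mathbf a_I(u)=L(s)$.

**(D2)** [L3, §§7.5–7.6] If $L(s)>L(t)$ and $w\in W_I\setminus\{w_I\}$ begins with $s$, then $C_tC_w=C_{tw}$.

**(D3)** (Property P7 [dC, Ge].) For $x,z,w\in W_I$, the coefficient of $v^{\mathbf a_I(w)}$ in $h_{x^{-1},z,w}$ equals that of $v^{\mathbf a_I(z)}$ in $h_{x,w,z}$.

**Lemma 2.1.** *Let $u\in W_I\setminus\{e,s,t,d_I,w_I\}$, and exclude $u=ts$ if $L(s)>L(t)$. There are a proper prefix $u_0$ of $u$ and an element $\beta\in\mathcal H$ such that $T_{u_0}\beta\equiv T_u$ in $\mathcal H_I$, and $\deg(\beta T_y)\le0$ for all $y\in W$.*

*Proof.* If $L(s)=L(t)$, we may assume that $u$ begins with $s$. Put $(u_0,w)=(s,u)$ or $(ts,tu)$, according as $u$ begins with $s$ or $t$. By (D2), $C_{u_0}C_w=(v_s+v_s^{-1})C_u$.

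Define $\beta\in\mathcal H_I$ by requiring $(\beta,h)$ to be $v^{-\mathbf a_I(w)}$ times the coefficient of $C_w$ in $h$, for $h\in\mathcal H_I$. For $y,z\in W_I$, the scalar $(\beta T_y,T_z)=(\beta,T_zT_{y^{-1}})$ has degree $\le0$. The bound for all $y\in W$ follows by coset decomposition.

Likewise $(T_{u_0}\beta,T_z)=(\beta,T_{u_0^{-1}}T_z)$ has degree $\le 0$. By (D3), its constant term is the coefficient of $v^{\mathbf a_I(z)}$ in $h_{u_0,w,z}$. By (D1), this is $\delta_{z,u}$. ∎

### 2.4. The $\mathbf a'$-function

Let $\mathbf a'(w)$ be the maximum of $\mathbf a_I(u)$ over the factors $u$ of $w$ that lie in a finite parabolic subgroup $W_I$. Put $W_N=\{w:\mathbf a'(w)=N\}$. The function $\mathbf a'$ is invariant under inversion and does not increase on passing to a factor.

From now on $W$ is of type $\tilde B_2$ or $\tilde G_2$. Let $\mathcal D$ consist of $e$, the generators, and the elements $w_I$ and $d_I$ with $|I|=2$. Write $\mathbf a(d)=\mathbf a_I(d)$ for $d\in\mathcal D$. By (D1), $\mathbf a'(w)$ is the maximum of $\mathbf a(d)$ over the factors $d\in\mathcal D$ of $w$, and $\mathbf a'(d)=\mathbf a(d)$.

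Let $d\in\mathcal D$, and let $I$ be its set of letters. Define a character $\chi_d$ of $\mathcal H_I$ by $\chi_d(T_r)=v_r$ if $dr<d$, and $\chi_d(T_r)=-v_r^{-1}$ otherwise. Write $\chi_d(T_u)=\pm v^{L_d(u)}$. Then
$$L_d(u)<L_d(d)=\mathbf a(d)\qquad(u\in W_I,\ u\ne d).\tag{2.1}$$
Hence $\chi_d(C_d)$ has leading term $\eta_dv^{\mathbf a(d)}$, with $\eta_d=\pm1$. For $h\in\mathcal H_I$ we have $hC_d=C_dh=\chi_d(h)C_d$. When $d=d_I$, this holds modulo $C_{w_I}$, by (D2).

## 3. Decomposition of the affine Weyl groups of rank 2

We denote the generators by $1,2,3$, so that $13=31$.

- In type $\tilde B_2$, $m_{12}=m_{23}=4$, the weights are $a,b,c$, and we put $m_0=4$.
- In type $\tilde G_2$, $m_{12}=6$, $m_{23}=3$, the weights are $a,b,b$, and we put $m_0=6$.

Let $\nu=\max_IL(w_I)$, the largest value of $\mathbf a'$.

**Theorem 3.1** (Guilhot). *For every positive weight function, the two-sided cells of $W$ are the connected components of the sets $W_N$. The left (right) cells in a two-sided cell are its left-connected (right-connected) components.*

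Now allow weights of any sign. Let $\mathfrak H$ consist of the coordinate hyperplanes and of all hyperplanes obtained by sign changes from
$$\tilde G_2:\quad a=b,\ \ 2a=3b,\ \ a=2b;$$
$$\tilde B_2:\quad a=b,\ \ b=c,\ \ a=c,\ \ a+c=b,\ \ a+c=2b.$$
For a facet $F$ of $\mathfrak H$, let $W_F$ be generated by the elements of $S$ whose weight vanishes on $F$.

**Theorem 3.2** (Guilhot).

1. *The partitions into cells depend only on the facet $F$ containing $L$.*
2. *The left (right, two-sided) cells for $F$ are the smallest sets that are unions of such cells for every chamber with $F$ in its closure, and are stable under $W_F$ on the left (on the right, on both sides).*
3. *Every arrangement that contains the coordinate hyperplanes and has these properties contains $\mathfrak H$.*

## 4. Proof of Theorem 3.1

### 4.1. Prerequisites

The group $W$ acts on the plane with fundamental alcove $A_0$. Put $\delta(xA_0,yA_0)=x^{-1}y$. Each wall $H$ has a reflection $\sigma_H$, a *type* (the conjugacy class of $\sigma_H$), a weight $L(H)$, and a corresponding scalar $\xi_H$. Let $H_r$ be the wall fixed by $r\in S$.

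There are $m_0$ directions of walls. Parallel walls have the same type, except that types $1$ and $3$ alternate in $\tilde B_2$. The largest weights in the various directions add up to $\nu$.

For alcoves $A,C,B$, let $\mathcal X(A,C,B)$ be the set of walls separating $C$ from both $A$ and $B$. It is empty exactly when the product $\delta(A,C)\delta(C,B)$ is reduced. For a set $\mathcal X$ of walls, let $c(\mathcal X)$ be the sum, over the directions occurring in $\mathcal X$, of the largest weight in that direction.

**Lemma 4.1** ([G1, Theorem 2.4]). *Let $\mathcal X=\mathcal X(A,C,B)$ and $\pi(A,C,B)=T_{\delta(A,C)}T_{\delta(C,B)}$. Then $\deg\pi(A,C,B)\le c(\mathcal X)\le\nu$. If the walls of $\mathcal X$ are all parallel, then*
$$\pi(A,C,B)=T_{\delta(A,B)}+\sum_{H\in\mathcal X}\xi_HT_{\delta(A,\sigma_HB)}.$$

*Proof.* Use induction on the distance from $C$ to $B$. Choose a wall $H$ of $C$ separating it from $B$, and put $\sigma=\sigma_H$. If $H\notin\mathcal X$, replacing $C$ by $\sigma C$ changes neither $\pi$ nor $\mathcal X$. Otherwise
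$$\pi(A,C,B)=\pi(A,\sigma C,B)+\xi_H\,\pi(A,C,\sigma B),$$
and $\mathcal X(A,\sigma C,B)=\mathcal X\setminus\{H\}$. It remains to study $\mathcal X'=\mathcal X(A,C,\sigma B)$.

Identify each wall with the affine function of unit gradient that vanishes on it and is positive on $C$. Let $\alpha$ correspond to $H$. Then $\sigma$ permutes the other functions, and $\sigma\beta=\beta-k\alpha$ with $k=2\langle\nabla\beta,\nabla\alpha\rangle$.

Let $\beta\in\mathcal X'$, so that $\beta<0$ on $A$ and $\sigma\beta<0$ on $B$. Since $\alpha<0$ on $A$ and $B$, we get $\beta\in\mathcal X$ if $k\ge0$, and $\sigma\beta\in\mathcal X$ if $k\le0$. Also $\beta$ is not parallel to $H$: otherwise $\beta$ or $\sigma\beta$ would be $n-\alpha$ with $n\ge0$, which is positive on $A$ and $B$. Thus $\mathcal X'=\emptyset$ when the walls of $\mathcal X$ are parallel, and the formula follows.

For the bound, compare $c(\mathcal X')$ and $c(\mathcal X)$ on each $\sigma$-orbit of gradients. If at most one gradient of the orbit occurs in $\mathcal X'$, its contribution is at most that of the orbit in $\mathcal X$. If two occur, take heaviest walls $\beta_1,\beta_2\in\mathcal X'$ with $k>0$ and $k<0$ respectively. Then $\beta_1$ and $\sigma\beta_2$ lie in $\mathcal X$, and so does the smaller of the parallel functions $\sigma\beta_1$ and $\beta_2$. The orbit therefore contributes at least $L(\beta_1)+L(\beta_2)$ to $c(\mathcal X)$. Hence $c(\mathcal X')+L(H)\le c(\mathcal X)$. ∎

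The walls through a vertex $O$ cut the plane into *sectors*, each containing one alcove with vertex $O$.

**Lemma 4.2.** *Let $A$ and $B$ be alcoves.*

1. *If no wall separates a vertex $O$ from both $A$ and $B$, then $\delta(A,B)$ has as a factor the relative position of the alcoves at $O$ in their sectors.*
2. *If $A$ and $B$ lie in opposite angles of size $\pi/m_0$ formed by walls $H$ and $H'$, then $\delta(A,B)$ has the factor $w_I$, where $m_I=m_0$ and $I$ has the types of $H$ and $H'$.*

*Proof.* In (1), the concatenation of the three minimal galleries crosses no wall twice. In (2), a wall of every direction passes through $O=H\cap H'$ and separates $A$ from $B$, so (1) applies. ∎

Fix $I=\{s,t\}$ and $p\in X_I$. Take as origin the point $P$ fixed by $W_I$. The alcove $A=p^{-1}A_0$ lies in the sector of $A_0$. For $u\in W_I$ and $y^{-1}\in X_I$ we have $T_pT_uT_y=\pi(A,uA_0,uyA_0)$. The associated set $\mathcal X$ consists of the walls separating $P$ from both $A$ and $uyA_0$.

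Let $r\in I$, and let a wall $H$ separate $P$ from $A$. Both $H$ and $H_r$ separate $A$ from $rA_0$. If the angle between them that contains $A$ has size $\pi/m_0$, Lemma 4.2(2) gives
$$\mathbf a'(pr)\ge\tfrac{m_0}2\,\big(L(r)+L(H)\big).\tag{4.1}$$
This applies in particular when $m_I=m_0$ and $H$ is parallel to the other wall of the sector.

**Lemma 4.3.** *Suppose that $L(w_I)=\nu$ and that $\mathbf a'(pr)<\nu$ for both $r\in I$. If $u\in W_I\setminus\{w_I\}$ and $y^{-1}\in X_I$, then $L(u)+\deg(T_pT_uT_y)<\nu$. In type $\tilde G_2$, the left side is at most $\nu-\min(a,b)$.*

*Proof.* Each wall of $\mathcal X$ is parallel to a wall through $P$ that does not separate $A_0$ from $uA_0$. These walls through $P$ are heaviest in their directions, have total weight $\nu-L(u)$, and include $H_r$ for some $r\in I$. By (4.1), the walls of $\mathcal X$ parallel to $H_r$ are lighter than $H_r$. In type $\tilde G_2$ there are therefore none. Apply Lemma 4.1. ∎

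### 4.2. The ring of leading coefficients

Let $N$ run through the values of $\mathbf a'$ in decreasing order. Our induction hypothesis is as follows.

**(H1)** The span $\mathcal I$ of the $C_w$ with $\mathbf a'(w)>N$ is a two-sided ideal.

**(H2)** The algebra $Q=\mathcal H/\mathcal I$ has an $\mathcal A$-bilinear form with values in $\mathbb Z((v^{-1}))$ such that $(hh',h'')=(h',h^*h'')$, and $(C_x,C_y)\in\delta_{x,y}+v^{-1}\mathbb Z[[v^{-1}]]$ whenever $\mathbf a'(x),\mathbf a'(y)\le N$.

Both statements hold for $N=\nu$, where $\mathcal I=0$.

Let $\deg_Q$ be the degree in $Q$ with respect to its basis $(C_w)_{\mathbf a'(w)\le N}$. Let $\mathcal J$ be the free $\mathbb Z$-module on symbols $\tau_w$ with $\mathbf a'(w)\le N$, and put $\tau_w=0$ for all other $w$. For $h\in Q$, let $[h]_k\in\mathcal J$ be the coefficient of $v^k$ in $h$, with $C_w$ replaced by $\tau_w$. Thus $[T_w]_0=\tau_w$. Put
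$$M=\max_{x,y\in W}\deg_Q(T_xT_y).$$
Lemma 4.1 gives $M\le\nu$. If $d\in\mathcal D$ and $\mathbf a(d)=N$, then $C_d^2=\chi_d(C_d)C_d$ in $Q$, so $M\ge N$.

The rule $\tau_x\tau_y=[C_xC_y]_M$ makes $\mathcal J$ an associative ring with anti-involution $\tau_x^*=\tau_{x^{-1}}$. If $\deg_Qh\le0$ and $\deg_Qh'\le0$, then
$$\deg_Q(hh')\le M\quad\text{and}\quad[hh']_M=[h]_0[h']_0.$$

Give $\mathcal J$ the scalar product with orthonormal basis $(\tau_w)$. Taking coefficients of $v^M$ in (H2), and then applying $*$, we obtain
$$\langle jj',j''\rangle=\langle j',j^*j''\rangle=\langle j,j''j'^*\rangle.\tag{4.2}$$
In particular $\|jj^*\|=\|j^*j\|$, and $j^*j=0$ implies $j\mathcal J=0$. Therefore
$$\Omega:=\{x:\tau_x\mathcal J\ne0\}=\{x:\tau_x\tau_x^*\ne0\}.$$
This set is nonempty by the definition of $M$.

### 4.3. Minimal elements

**Proposition 4.4.** *Let $x\in\Omega$. Suppose that every proper prefix $y$ of $x$ satisfies $y\notin\Omega$ and $\mathbf a'(y)<M$. Then $x=p\cdot d$ with $d\in\mathcal D$ and $\mathbf a(d)=M$. Moreover, the product $pdp^{-1}$ is reduced and $\tau_x\tau_x^*=\pm\tau_{pdp^{-1}}$.*

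*Proof.* If $x$ has a set $I$ of two right descents, take $d=w_I$. Otherwise, if $x_I=d_I$ for some $I$, take $d=d_I$. In the remaining case, let $d$ be the only right descent of $x$, or $d=e$ if $x=e$. Let $I$ be the set of letters of $d$. Then $x=p\cdot d$ with $p\in X_I$, and $\mathbf a(d)\le\mathbf a'(x)\le N\le M$.

Put
$$c_d=\chi_d(T_d)^{-1}\sum_{u\in W_I}\chi_d(T_u)T_u.$$
This element satisfies $c_d^*=c_d$ and $hc_d=\chi_d(h)c_d$ for $h\in\mathcal H_I$. By (2.1), $T_pc_d\equiv T_x$ and $\chi_d(c_d)/\chi_d(T_d)\in1+v^{-1}\mathbb Z[v^{-1}]$. Multiplying $T_pc_d$ by its image under $*$ gives
$$0\ne\tau_x\tau_x^*=\Big[\sum_{u\in W_I}\chi_d(T_u)\,T_pT_uT_{p^{-1}}\Big]_M.\tag{4.3}$$

Let $g(u)=L_d(u)+\deg_Q(T_pT_uT_{p^{-1}})$. Call $u$ *harmless* if $g(u)<M$ or the product $pup^{-1}$ is reduced. In the second case $g(u)\le L_d(u)$. Suppose that every $u$ is harmless. Then (2.1) shows that only $u=d$ contributes to (4.3), that $pdp^{-1}$ is reduced, and that $\mathbf a(d)=M$. So it suffices to prove harmlessness.

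If $u=u_1\cdot r\cdot u_2$ with $r\in I$, then
$$\xi_r\,T_pT_uT_{p^{-1}}=T_{pu_1r}T_{ru_2p^{-1}}-T_{pu_1}T_{u_2p^{-1}}.$$
Hence $u$ is harmless if $L_d(u)<L(r)$ for one of its letters $r$. Every $u\ne d$ of length at most one is also harmless. For $u=e$, this holds because $p\notin\Omega$. For a descent $u=r$ of $d$, it follows from the identity above, because $p,pr\notin\Omega$. For any other letter we have $L_d(r)<0$.

When $I=\{s,t\}$, we use the setting of (4.1). Let $\Theta$ be the set of unit normals, pointing away from $P$, of the walls separating $P$ from $A$. The walls of the set $\mathcal X$ attached to $T_pT_uT_{p^{-1}}$ have normals in $\Theta\cap u\Theta$. In particular, $w_I$ is harmless when $m_I$ is even, because it acts as $-1$.

**Case 1: $\ell(d)\le1$.** We may assume that $d=s$ is a generator. Let $K=\{s,t\}$ with $t\ne s$. If Lemma 2.1 applied to $u=x_K$, then, writing $x=p'\cdot u$, we would have $\tau_x\tau_y=\tau_{p'u_0}[\beta T_y]_0$ for all $y$. This would put the proper prefix $p'u_0$ in $\Omega$. So either $x_K=s$, or $x_K=ts$ and $m_K\ge4$.

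In both cases $2\ell(x_K)-1<m_K$. Thus no braid move can ever involve the middle letter of the word $p\,s\,p^{-1}$. By Tits' solution of the word problem, this word is reduced.

**Case 2: $d=13$, or $d=w_I$ with $L(w_I)=\nu$.** The first alternative is already covered. In the second, $M=\nu$ and Lemma 4.3 applies.

In the remaining cases, choose coordinates so that $H_t$ has argument $0$, $H_s$ has argument $\pi/m_I$, and $A$ lies between them. Denote the unit vector of argument $k\pi/m_0$ by $k\in\mathbb Z/2m_0$. If $m_I=m_0$, then
$$t(k)=-k,\qquad s(k)=2-k,\qquad\Theta\subset\{1-\tfrac{m_0}2,\dots,\tfrac{m_0}2\}.$$
If a normal belongs to $\Theta$, the wall nearest to $P$ with that normal separates $P$ from $A$. By hypothesis $\mathbf a'(ps)<M$, and also $\mathbf a'(pt)<M$ when $d=w_I$.

**Case 3: type $\tilde B_2$, $d=w_I$ and $L(w_I)<\nu$.** By symmetry we may take $s=2$, $t=3$ and $a>c$. The nearest wall with normal $2$ has weight $a$, so (4.1) gives $2\notin\Theta$.

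If also $-1\notin\Theta$, then $\Theta\subset\{0,1\}$, and $\Theta\cap u\Theta=\emptyset$ whenever $\ell(u)\ge2$. If $-1\in\Theta$, then (4.1) gives $M>\mathbf a'(pt)\ge2b+2c$. The set $\Theta\cap u\Theta$ is empty for $u=sts$. For $u\in\{st,ts,tst\}$ it is contained in $\{1\}$ or $\{-1\}$, so $g(u)\le L(u)+b\le2b+2c<M$.

**Case 4: type $\tilde B_2$, $d=d_I=sts$.** Only $u=d$ remains, and $\Theta\cap d\Theta\subset\{2\}$. If $\mathcal X$ is nonempty, let $H$ be a heaviest wall in it. By (4.1),
$$g(d)\le2L(s)-L(t)+L(H)<\mathbf a'(ps)<M.$$

**Case 5: type $\tilde G_2$, $d=232$.** Take $s=2$ and $t=3$. Now $s(k)=4-k$ and $\Theta\subset\{-2,\dots,4\}$. Applying (4.1) with $r=s$ excludes $4$, and with $r=t$ excludes $-2$. Since $d(k)=8-k$, the element $d$ is harmless.

For $u\in\{st,ts\}$, the set $\Theta\cap u\Theta$ is contained in $\{3\}$ or $\{-1\}$, so $g(u)\le3b$. It is empty unless $-1\in\Theta$. In that event, let $O$ be the reflection of $P$ in $H_1$. The nearest wall with normal $-1$ meets $H_t$ at $O$, and $A$ and $tA_0$ lie in opposite sectors at $O$. The only wall separating $O$ from $tA_0$ is $H_1$, which does not separate $O$ from $A$. By Lemma 4.2(1), $232$ is a factor of $pt$. Hence $3b<M$.

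**Case 6: type $\tilde G_2$, $d=d_I=ststs$.** By (4.1), $\Theta\subset\{-2,\dots,2\}$. Since $d(k)=6-k$, the element $d$ is harmless.

There remain $u=sts,\ stst,\ tsts,\ tstst$. They send $k$ to $4-k,\ k+4,\ k-4,\ -4-k$ respectively. Thus $\Theta\cap u\Theta$ is contained in $\{2\}$ or $\{-2\}$, and the corresponding walls have weight $L(s)$. Therefore
$$g(sts)\le\mathbf a(d)+L(t),\qquad g(stst),\,g(tsts)\le\mathbf a(d),\qquad g(tstst)<\mathbf a(d).$$
The first three products are reduced unless $2\in\Theta$, which we now assume. Let $O$ be the point where the nearest wall with normal $2$ meets $H_s$.

If $s=2$, then $O$ is the point fixed by $W_{\{2,3\}}$, and is a vertex of $sA_0$. The alcoves $A$ and $sA_0$ lie in opposite sectors at $O$. So $232$ is a factor of $ps$, and $M>3b>\mathbf a(d)+L(t)$.

Let $s=1$, so that $a>b$. Scale the plane so that the horizontal walls have integer heights. Then $O=(\sqrt3,1)$, and $A$ and $sA_0$ lie between heights $0$ and $1$. They are separated by the five non-horizontal walls through $O$. By Lemma 4.2(1), $d$ is a factor of $ps$, so $M>\mathbf a(d)$. This leaves only $u=sts$, which is harmless if $N=\nu$.

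Suppose that $N<\nu$. We first note that
$$\deg_QT_z\le-b\qquad\text{if }w_I\text{ is a factor of }z.\tag{4.4}$$
Indeed, write $z=p'\cdot w_I\cdot y$ with $p'$ shortest, and apply Lemma 4.3 to
$$0=T_{p'}C_{w_I}T_y=\sum_{u'\in W_I}v^{L(u')-\nu}\,T_{p'}T_{u'}T_y\quad\text{in }Q.$$

Now $u=sts$ is the reflection in the line of argument $\pi/3$, and each $H\in\mathcal X$ is perpendicular to that line. So $\sigma_Hu$ is a half-turn about a point of $H$, of height at least $3/2$. Hence $A$ and $\sigma_HuA$ lie in opposite angles of size $\pi/6$, formed by $H$ and the wall of height $1$. By Lemma 4.2(2), $w_I$ is a factor of $\delta(A,\sigma_HuA)$. The formula of Lemma 4.1 and (4.4) give $\deg_Q(T_pT_uT_{p^{-1}})\le a-b$. Thus $g(sts)\le3a-2b=\mathbf a(d)<M$. ∎

### 4.4. The cells

Call $x\in W_N$ *minimal* if it has no proper prefix in $W_N$.

**Claim 4.5.** *We have $M=N$ and $\Omega\subset W_N$. Every minimal element of $W_N$ satisfies the hypotheses of Proposition 4.4.*

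*Proof.* Let $z\in\Omega$, and let $x$ be a shortest prefix of $z$ in $\Omega$. Either a proper prefix of $x$ has $\mathbf a'$-value at least $M$, or Proposition 4.4 applies to $x$. In both cases $N\ge\mathbf a'(z)\ge M\ge N$.

Let $d\in\mathcal D$ have $\mathbf a(d)=N$ and set of letters $I$. For $p,y^{-1}\in X_I$, we have $(T_pC_d)(C_dT_y)=\chi_d(C_d)T_pC_dT_y$ in $Q$. Hence
$$\deg_Q(T_pC_dT_y)\le0,\qquad\tau_{pd}\,\tau_{dy}=\eta_d\,[T_pC_dT_y]_0.\tag{4.5}$$
In particular $\tau_{pd}\tau_d=\eta_d\tau_{pd}$ and $\tau_d\tau_{dy}=\eta_d\tau_{dy}$. A minimal element has the form $p\cdot d$, so it lies in $\Omega$. Its proper prefixes lie outside $W_N$, and hence outside $\Omega$. ∎

**Claim 4.6.** *The right-connected components $\Phi$ of $W_N$ carry mutually orthogonal self-adjoint idempotents $\epsilon_\Phi=\pm\tau_q$, $q\in\Phi$, such that $\epsilon_\Phi\tau_w=\tau_w$ for $w\in\Phi$. Moreover $\Omega=W_N$, and each $\Phi$ lies in a right cell.*

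*Proof.* Let $x=p\cdot d$ be minimal, written as in Proposition 4.4. Put $q=p\cdot d\cdot p^{-1}$ and $\epsilon_x=\tau_x\tau_x^*=\pm\tau_q$. By (4.2), $\tau_x^*\tau_x$ has norm $1$ and
$$\langle\tau_x^*\tau_x,\tau_d\rangle=\langle\tau_x,\tau_x\tau_d\rangle=\eta_d.$$
Hence $\tau_x^*\tau_x=\eta_d\tau_d$. It follows that $\epsilon_x\tau_x=\tau_x$ and that $\epsilon_x$ is a self-adjoint idempotent. For two minimal elements, $\|\epsilon_x\epsilon_{x'}\|^2=\langle\epsilon_x,\epsilon_{x'}\rangle$. Since both idempotents are signed basis vectors, they are equal or their product is zero.

Let $w=x\cdot y\in W_N$. Then $y^{-1}\in X_I$, because otherwise $d=d_I$ and $w_I$ is a factor of $w$. The coefficient of $C_w$ in $T_pC_dT_y$ is $1$, and $\|\tau_x\tau_{dy}\|=\|\tau_{dy}\|=1$. So (4.5) gives
$$\tau_x\tau_{dy}=\eta_d\tau_w,\qquad\epsilon_x\tau_w=\tau_w.$$
By (4.2), $\tau_x$ occurs in $\tau_w\tau_{dy}^*$. Therefore $w\in\Omega$ and $x\le_{\mathcal R}w$, so that $w\sim_{\mathcal R}x$.

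Every $w\in W_N$ has a minimal prefix, so exactly one of these idempotents fixes $\tau_w$. If $w$ and $ws$ both lie in $W_N$, they share a minimal prefix, and so have the same idempotent. Conversely, if the idempotent of $w$ is $\pm\tau_q$, then $w$ and $q$ share a minimal prefix. They are therefore right-connected in $W_N$ and lie in the same right cell. ∎

**Claim 4.7.** *For each component $\Phi$, the elements $C_w$ with $w\in\Phi$ span a right ideal of $Q$.*

*Proof.* Keep $x=p\cdot d$ minimal. Suppose that $h\in Q$ is bar-invariant and that $hT_r=\chi_d(T_r)h$ for $r\in I$. Suppose also that, for every $y\in X_I^{-1}$, we have $\deg_Q(hT_y)\le0$ and $[hT_y]_0$ is supported on a fixed set $Z$. Then $hQ$ lies in the span of the $C_z$ with $z\in Z$.

To see this, note that the elements $hT_y$ span $hQ$, and that $\overline{hT_y}-hT_y$ is a combination of the $hT_{y'}$ with $y'$ shorter. By induction on $\ell(y)$, the coefficient in $hT_y$ of any $C_z$ with $z\notin Z$ is bar-invariant. It has negative degree, so it vanishes.

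First take $h=C_d$ and $Z=dX_I^{-1}$. By triangularity, $C_dQ$ is the span of the $C_{dy}$. Applying $*$ gives $C_x\in QC_d$.

Next take $h=C_x$ and $Z=\Phi$, the component of $x$. We have $\chi_d(C_d)C_xT_y=C_x(C_dT_y)$. So $\deg_Q(C_xT_y)\le0$, and $[C_xT_y]_0=\eta_d\tau_x\tau_{dy}$. This element lies in $\epsilon_\Phi\mathcal J$, which is spanned by the $\tau_w$ with $w\in\Phi$.

The sum of the right ideals $C_xQ$, over the minimal $x\in\Phi$, is thus contained in the span in question. For each $w=x\cdot y\in\Phi$ it contains $C_xT_y$, which is $C_w$ plus shorter terms. So it equals that span. ∎

**Claim 4.8.** *Hypotheses (H1) and (H2) hold for the next value of $\mathbf a'$.*

*Proof.* The span $\mathcal K\subset Q$ of the $C_w$ with $w\in W_N$ is a right ideal stable under $*$. This gives (H1).

An element $x$ is a prefix of $x'$ exactly when, for each of the $2m_0$ oriented directions, it crosses no more walls than $x'$ does. By Dickson's lemma, $W_N$ has finitely many minimal elements, and hence finitely many components.

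Choose $E\in\mathcal K$ of degree $0$ with $[E]_0=\sum_\Phi\epsilon_\Phi$, and put $\rho(h)=v^{-N}hE$. Complete $\mathcal K$ and $Q$ with respect to $\deg_Q$. The form extends by continuity, and so does $\rho:\widehat Q\to\widehat{\mathcal K}$, which commutes with left multiplication.

By Claim 4.6, $\rho-1$ lowers degrees on $\widehat{\mathcal K}$, so $\rho$ is invertible there. Also $\deg_Q\rho(C_w)<0$ when $\mathbf a'(w)<N$. Thus $\varpi=(\rho|_{\widehat{\mathcal K}})^{-1}\rho$ is a projection of left modules onto $\widehat{\mathcal K}$, and $\deg_Q\varpi(C_w)<0$ for these $w$. The form $(h-\varpi h,\,h'-\varpi h')$ on $Q/\mathcal K$ satisfies (H2). ∎

The induction is complete. By Claim 4.7, if $z\le_{\mathcal R}w$, then either $\mathbf a'(z)>\mathbf a'(w)$, or $z$ and $w$ are right-connected in the same set $W_N$. Together with Claim 4.6, this shows that the right cells are the right-connected components of the sets $W_N$. Taking inverses gives the left cells.

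Along a chain of relations witnessing $z\sim_{\mathcal{LR}}w$, the function $\mathbf a'$ is constant. Each step therefore stays in a left-connected or right-connected component. Conversely, adjacent elements of $W_N$ share a left or right cell. This proves Theorem 3.1. ∎

**Remark 4.9.** The equalities $M=N$ and $\tau_x\tau_{dy}=\pm\tau_w$ also show that $\mathbf a'$ is Lusztig's $\mathbf a$-function on $W$. That function was computed in [GP1, GP2].

## 5. Proof of Theorem 3.2

We use two results of Bonnafé [Bo, §§2.D, 2.E].

- Changing the sign of the weight of a conjugacy class does not change the cells. We may therefore assume $L\ge0$ and consider only positive chambers.
- Let $\widetilde W$ be the group generated by the reflections of positive weight. The right cells of $W$ are the sets $\Gamma W_F$, where $\Gamma$ is a right cell of $\widetilde W$. The two-sided cells are the sets $W_F\Gamma W_F$, where $\Gamma$ is a two-sided cell of $\widetilde W$.

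### 5.1. Dependence on the parameters

Enlarge $\mathcal D$ to include both elements $w_It$, $t\in I$, whenever $m_I=m_0$. The formulas of (D1) attach a linear form $\lambda_d$ in $L$ to each element $d$ of this larger set. Let $f_w(L)$ be the maximum of $\lambda_d(L)$ over its elements $d$ that are factors of $w$. For $L>0$ we have $f_w(L)=\mathbf a'(w)$, since the added forms never exceed the weight of one of their letters.

Suppose that $w<ws$ and that $d$ is a factor of $ws$ but not of $w$. By the exchange condition,

> $(\ast)$ $w$ has a factor $\hat d$ of length $\ell(d)-1$, obtained from $d$ by deleting an end letter conjugate to $s$.

In particular, the coefficient $k(d)$ of $L(s)$ in $\lambda_d$ is positive.

**Lemma 5.1.** *For all $L\ge0$, Theorem 3.1 holds with $f_w(L)$ in place of $\mathbf a'(w)$.*

*Proof.* If $L(s)=0$, then $(\ast)$ gives $\lambda_d(L)\le f_{\hat d}(L)$, so $f_{ws}(L)=f_w(L)$. The same holds on the left. Hence $f_{\delta(A,B)}(L)$ depends only on the alcoves of $\widetilde W$ containing $A$ and $B$. It is monotone along minimal galleries of $\widetilde W$.

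By (D1), it equals the $\mathbf a'$-function of $\widetilde W$ when $A$ and $B$ share a vertex. Each of the two functions is the maximum of its values on such pairs along minimal galleries, so they agree everywhere.

Finally, $\widetilde W$ is $W$, is trivial, or has type $\tilde B_2$, $\tilde A_2$ or $\tilde A_1\times\tilde A_1$. For the last two types, the statement of Theorem 3.1 follows from the cells of $\tilde A_2$ [L1, §11] and of $\tilde A_1$ [L3, §8.7]. ∎

**Lemma 5.2.**

1. *If $m_I=m_0$ and $w$ crosses walls of each type in $I$ in $m_0/2$ directions, then $w_I$ is a factor of $w$.*
2. *Suppose that $w\notin W_I$ has the factor $w_I$ with $m_I\ge3$, or the factor $w_I2$ with $m_I=m_0$. Then $13$ is a factor of $w$.*
3. *Suppose that $w$ has no factor $w_I$ with $m_I\ge3$. If it has the factor $212$ or $232$ in $\tilde B_2$, or $21212$ in $\tilde G_2$, then it has no factor $13$. In the last case, $w\in\{e,3\}\,21212\,\{e,3\}$.*

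*Proof.* (1) A vector from $A_0$ to $wA_0$ lies in a Weyl chamber. Apply Lemma 4.2(2) to crossed walls, of the two given types, parallel to the sides of this chamber.

(2) Extend the factor maximally within $W_I$. It can be written to begin, or to end, with the letter of $I$ other than $2$. A letter adjacent to it is the third generator.

(3) The letters $2$ cut a reduced word into blocks, and only the move $13=31$ is available. In $\tilde B_2$, a block $1$ between two letters $2$ forces each neighbouring block to be $3$ or empty, and symmetrically. In $\tilde G_2$, the blocks adjacent to $21212$ must be $3$ or empty, and must end the word. ∎

By Lemma 5.2, $f_w$ is either linear on the whole positive cone or the maximum of some forms from a single one of the following lists:
$$\tilde G_2:\quad\{a,\,b,\,3a-2b,\,3b-2a\},\quad\{a+b,\,3b\},\quad\{a+b,\,3a-2b\};$$
$$\tilde B_2:\quad\{a,\,b,\,2a-b\},\quad\{b,\,c,\,2c-b\},\quad\{a,\,b,\,c,\,2b-a,\,2b-c\},$$
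$$\{a+c,\,b,\,2a-b,\,2c-b\},\quad\{a+c,\,2a+2b,\,2b+2c\}.$$
Two forms in the same list agree only on a hyperplane of $\mathfrak H$. So, for $w<ws$, the function $f_{ws}-f_w$ is linear and nonnegative on each closed chamber, and vanishes on a face of it. With Lemma 5.1, this proves (1). It also shows that the cells for $F$ are unions of cells for the adjacent chambers, and are stable under $W_F$.

For (3), the equality $f_w=f_{ws}$ changes across an open part of the required hyperplanes for the following pairs $(w,s)$, together with their mirror images in $\tilde B_2$:
$$\tilde G_2:\quad(1,2),\ (31212,1),\ (132,3);$$
$$\tilde B_2:\quad(1,2),\ (12,3),\ (13,2),\ (132,1),\ (123,2),\ (1323,2).$$

### 5.2. Minimality

Let $L\in F$. Let $\approx$ be the equivalence relation generated by right translation by $W_F$ and by the right cells of the adjacent chambers. By Lemma 5.1 and inversion, the following claim completes the proof of (2).

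**Claim 5.3.** *If $w<ws$ and $f_w(L)=f_{ws}(L)=N$, then $w\approx ws$.*

*Proof.* Use induction on $\ell(w)$. We may assume $L(s)>0$. Consider only factors $d$ of $ws$ with $\lambda_d(L)=N$. Call such a factor *old* if it is a factor of $w$. Call it *new* if no old form dominates $\lambda_d$ on the whole positive cone.

If nothing is new, then $f_w=f_{ws}$ near $L$. If some old factor has smaller $k$ than all the new ones, then slightly decreasing $L(s)$ gives $f_w=f_{ws}$ on an adjacent chamber. We may therefore take $d$ new with least $k(d)$, and assume that every old factor $d'$ has $k(d')\ge k(d)$.

By $(\ast)$ and Lemma 5.2(1), no $w_I$ with $m_I=m_0$ is new if $w$ has a factor with $k\ge m_0/2$. So $d$ is not such an element. Nor is $d$ a letter, or one of $121$, $323$ in $\tilde B_2$, or one of $12121$, $21212$ in $\tilde G_2$. In each of these cases, $d'$ would contain a factor whose form dominates $\lambda_d$. Three cases remain.

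*Type $\tilde B_2$, $d=212$ (or, symmetrically, $d=232$).* Then $d'=232$, and $d$ is the only new factor. Slightly increasing $a$ gives $f_w=f_{ws}$ on an adjacent chamber.

*Type $\tilde G_2$, $d=232$.* Then $d'=21212$ and $a=0$. By Lemma 5.2(3), $w\in\{e,3\}\,212123$ and $s=2$. Join $w$ to $w2$ the long way around the coset $wW_{\{1,2\}}$. The steps by $1$ are translations by $W_F$. Each step by $2$ joins elements that both have a factor $232$ or $w_{\{1,2\}}$, so it produces nothing new.

*Either type, $d=13$.* Let $s'$ be the letter of $d$ not conjugate to $s$. By $(\ast)$, $w$ contains $s'$. By Lemma 5.2(2), $d'$ is a letter, unless we are in $\tilde G_2$ with $s\ne1$ and $d'\in\{21212,\,w_{\{1,2\}}\}$. In that event, Lemma 5.2(3) gives $a+b=N\ge3b>0$. This contradicts $N\in\{3b-2a,\,3a+3b\}$.

Thus $N=L(s)$ and $L(s')=0$. Consequently $ws$ has no factor $w_I$ with $m_I\ge3$ that involves a conjugate of $s$. Apply braid moves to a reduced word for $ws$ ending in $s$. The last letter stays in place until $13$ or $31$ first appears, and this must happen at the end of the word. Hence $w=w'\cdot s'$ with $ss'=s's$. By induction, $w\approx w'\approx w's\approx ws$. ∎
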